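\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Biharmonic submanifolds of generic manifolds]
{Biharmonic submanifolds of generic Riemannian manifolds are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the generalized Chen's conjecture, although false in general,
is true generically. Precisely, on every smooth manifold there is an open and
dense set of Riemannian metrics for which all biharmonic submanifolds, of any
dimension and codimension, are minimal. No completeness or curvature
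assumption is needed. The same holds for polyharmonic submanifolds of each
order. For biharmonic submanifolds it also holds within the conformal classes
of the Euclidean, hyperbolic and round metrics. Moreover, we show that the
conjecture fails for some negatively curved Einstein metrics in every
dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi:(M^m,\gamma)\to(N^n,g)$ between Riemannian manifolds is harmonic
when its tension field $\tau=\trace\nabla d\phi$ vanishes. It is biharmonic
when it is a critical point of
\[
E_2(\phi)=\frac12\int_M|\tau|^2\,v_\gamma .
\]
More generally, for $r\ge2$ it is $r$-harmonic when it is a critical point of
$E_r$, where
\[
E_{2j}(\phi)=\frac12\int_M|\Delta^{j-1}\tau|^2\,v_\gamma,\qquad
E_{2j+1}(\phi)=\frac12\int_M|\nabla\Delta^{j-1}\tau|^2\,v_\gamma .
\]
A submanifold is called $r$-harmonic if its isometric immersion is an
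$r$-harmonic map. For an isometric immersion $\tau=m\overrightarrow H$, where
$\overrightarrow H$ is the mean curvature vector field. Minimal submanifolds
are therefore $r$-harmonic, and the remaining ones are called proper.

Much of the work on biharmonic submanifolds has been guided by two
conjectures. The first is due to B.-Y. Chen \cite{Chen}, and the second to
Caddeo, Montaldo and Oniciuc \cite{CMO}.

\smallskip
{\bf Chen's conjecture}: {\em A biharmonic submanifold of a Euclidean space
must be minimal.}

\smallskip
{\bf Generalized Chen's conjecture}: {\em The same is true in every ambient
manifold of non-positive sectional curvature.}
\smallskip

Ou and Tang \cite{OT} disproved the second conjecture. It does hold under
global hypotheses, for instance for complete submanifolds with
$\overrightarrow H\in L^2$ \cite{NU} and for proper immersions into Euclidean
space \cite{AM}. The conjectures themselves are local, however, and local
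results have been confined to special ambient spaces and special submanifolds.

Fu \cite{Fu} (see also \cite{AFO}) showed that biharmonic hypersurfaces of
space forms with at most three distinct principal curvatures have constant
mean curvature, and so are minimal when the ambient curvature is
non-positive. In non-positive space forms the restriction on the principal
curvatures has now been removed, by Abraham in the Euclidean case and by Fu,
Hong and Yang in general; see \cite{FHY1}. In higher codimension, minimality
in these spaces is known when the normalized mean curvature vector field is
parallel \cite{FHY2}. For $r\ge3$ the analogous conjecture of Maeta
\cite{Maeta} fails already in Euclidean space \cite{FLY}.

These results leave open whether the counterexamples to the generalized
conjecture are typical or exceptional. In this paper we prove that they are
exceptional. {\em On any manifold, the metrics for which every biharmonic
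submanifold is minimal contain an open dense set} (Theorem \ref{main}). The
statement covers all dimensions and codimensions at once, and arbitrarily
small pieces of submanifolds. In fact we find a universal polynomial
curvature invariant $\Psi$ such that $\Psi\overrightarrow H=0$ on every
biharmonic submanifold, while $\Psi$ has no zeros for a generic metric. The
same is true for each order $r$. Conformal changes of the metric suffice
(Theorem \ref{conf}), and there are explicit complete metrics of negative
curvature on $\R^n$ for which the conjecture holds (Theorem \ref{expl}). In
the other direction, genericity cannot be replaced by the Einstein condition,
even with arbitrarily tight pinching (Theorem \ref{einstein}). We do not
decide Chen's conjecture for the flat metric itself; see Remark \ref{flat}.

The closest earlier results concern totally geodesic submanifolds. A generic
metric has no non-trivial ones, by work of Murphy and Wilhelm \cite{MW},
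Lytchak and Petrunin \cite{LP}, and El-Hasan and Wilhelm \cite{EW}. We follow
\cite{LP} in combining semialgebraic sets of jets with Thom's transversality
argument. (The generic condition of Koiso and Urakawa \cite{KU} is of a
different kind, being imposed on a hypersurface of Euclidean space.)

Our situation differs from the totally geodesic one in two ways. A biharmonic
submanifold is not determined by a finite jet. Also, every metric has an
infinite-dimensional family of local solutions, namely the minimal ones. The
main step is to show that, where $\overrightarrow H\ne0$, the system has more
independent equations than unknown functions. For this we move the submanifold
and simultaneously make a conformal change that cancels the normal variation
of its mean curvature.

\section{Preliminaries}

All manifolds are smooth, second countable and without boundary, and $n\ge2$.
Let $\phi:(M^m,\gamma)\to(N^n,g)$ be an isometric immersion and let
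$\{e_i\}$ be a local orthonormal frame on $M$. We write
$\ip{\ }{\ }$ for $g$, and $\nabla$ for the Levi-Civita connection of $g$ and
its pullback by $\phi$. Our conventions are
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
\Delta=-\trace_\gamma\nabla^2 .
\]
The symbol $\grad$ always denotes the gradient on $M$.

The Euler--Lagrange equation of $E_r$ is known; see \cite{Jiang} for $r=2$
and \cite{Maeta} for general $r$. The formulas for even and odd $r$ can be
written together as follows.

\begin{theorem}
The immersion $\phi$ is $r$-harmonic if and only if
$\tau_r:=\Delta^{r-1}\tau+\mathcal R_r$ vanishes, where
\begin{equation}\label{EL}
\mathcal R_r=-\sum_iR(\Delta^{r-2}\tau,e_i)e_i
-\sum_i\sum_{\substack{a+b=r-3\\ a,b\ge0}}
R(\nabla_{e_i}\Delta^a\tau,\Delta^b\tau)e_i .
\end{equation}
\end{theorem}

For a curve with unit tangent $T$, put $T_j=\nabla_T^jT$. Then $\tau=T_1$ and
\begin{equation}\label{curve}
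(-1)^{r-1}\tau_r=T_{2r-1}+R(\Omega)T,\qquad
\Omega=\sum_{a=0}^{r-2}T_{2r-3-2a}\wedge T_{2a},
\end{equation}
where $R(X\wedge Y)=R(X,Y)$.

We call a point of $M$ {\em regular} if $\tau\ne0$ there and, in case $m=1$,
also $\Omega\ne0$. For $r=2$ the second condition follows from the first,
since $\Omega=\tau\wedge T$.

On an $r$-harmonic submanifold the regular points are dense in
$\{\tau\ne0\}$. Indeed, if $\Omega=0$ on an interval, then $T_{2r-1}=0$
there. In a parallel frame $T$ is then a polynomial of constant length, hence
constant, and so $\tau=0$ on that interval.

For hypersurfaces we shall use the following form of the biharmonic equation.

\begin{theorem}[\cite{Ou}]\label{ou}
A hypersurface $M^m$ with unit normal $\xi$, Weingarten operator $A$ and mean
curvature $H$ is biharmonic if and only if
\[
\begin{cases}
\Delta H+H\trace A^2=H\Ric(\xi,\xi),\\
2A\grad H+mH\grad H=2H(\Ric\xi)^\top .
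\end{cases}
\]
\end{theorem}

A subset of $\R^d$ is {\em semialgebraic over $\Q$} if it is a finite Boolean
combination of sets $\{F>0\}$, where the $F$ are polynomials with rational
coefficients. We need these standard facts.

\begin{theorem}[{\cite[Chapters 2 and 5]{BCR}}]\label{semi}
The image of a set that is semialgebraic over $\Q$ under a polynomial map with
rational coefficients is semialgebraic over $\Q$, and its dimension is not
larger. A semialgebraic set is a finite union of smooth submanifolds, and its
dimension is the largest of their dimensions. Its Zariski closure has the same
dimension.
\end{theorem}

The last result we quote is the solution of the analytic Cauchy problem for
Einstein metrics.

\begin{theorem}[\cite{Koiso}, see also \cite{AMM}]\label{koiso}
Let $(M^m,\gamma)$ be real analytic, and let $A$ be a real analytic field of
self-adjoint endomorphisms of $TM$ such that, for some constant $c$,
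\begin{equation}\label{constraints}
\operatorname{scal}_\gamma=m(m-1)c+(\trace A)^2-\trace A^2,\qquad
\operatorname{div}A=d(\trace A).
\end{equation}
Then $M$ embeds isometrically, with Weingarten operator $A$, as a hypersurface
of a Riemannian manifold with $\Ric=mc\,g$.
\end{theorem}

Spaces of metrics and of functions carry the Whitney $C^\infty$ topology
unless stated otherwise. On a compact manifold this is the usual $C^\infty$
topology. They are Baire spaces \cite[Chapter 2]{Hirsch}.

\section{Biharmonic and polyharmonic submanifolds for generic metrics}

Fix $r\ge2$ and an integer $d\ge0$, and put
\begin{equation}\label{ell}
\ell=\tfrac12rn(n+3)+d,\qquad k=\ell+1-2r .
\end{equation}
Let $\mathcal J$ be the vector space of $\ell$-jets at $0\in\R^n$ of symmetric
$2$-tensors, and let $\mathcal J^+$ be the open subset of jets of Riemannian
metrics. The field $\tau_r$ involves $2r$ derivatives of $\phi$ and $2r-1$
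derivatives of $g$. So its $k$-jet depends only on the $(\ell+1)$-jet of
$\phi$ and the $\ell$-jet of $g$.

Let $\Sigma\subset\mathcal J^+$ consist of the jets $j^\ell_0g$ for which some
submanifold through $0$ has $0$ as a regular point and satisfies
$j^k_0\tau_r=0$. This condition is invariant under changes of coordinates
fixing $0$, and under multiplication of $g$ by a positive constant. Let
$\mathcal P$ be the space of real polynomials of degree at most $\ell$ on
$\R^n$, and put
\[
\Sigma^0=\{Q\in\mathcal P:\ j^\ell_0(e^{2Q}|dz|^2)\in\Sigma\}.
\]
We first prove that these sets are small.

\begin{theorem}\label{codim}
The set $\Sigma$ is semialgebraic over $\Q$ and has codimension at least
$n+2+d$ in $\mathcal J$. If $r=2$, the same holds for $\Sigma^0$ in
$\mathcal P$.
\end{theorem}

A submanifold through $0$ is locally a graph over one of the finitely many
coordinate planes. We treat one such plane at a time. Fix $1\le m\le n-1$, put
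$q=n-m$, and consider
\[
\phi(x)=(x,u(x)),\qquad x\in\R^m,\quad u(x)\in\R^q,\quad u(0)=0 .
\]
The $(\ell+1)$-jets of such $u$ form a vector space $\mathcal U$, with
\begin{equation}\label{dimU}
\dim\mathcal U=q(D-1),\qquad D=\binom{m+\ell+1}{m}.
\end{equation}
Let $\mathcal O\subset\mathcal J^+\times\mathcal U$ be the open set on which
$0$ is a regular point. We regard vector fields along $\phi$ as
$\R^n$-valued functions of $x$, and define a map on $\mathcal O$ by
\[
\Theta(j^\ell_0g,\,j_0^{\ell+1}u)=j^k_0\tau_r .
\]
In coordinates, $\Theta$ is a rational map with rational coefficients, whose
denominators are products of powers of $\det g$ and $\det\gamma$. The set
$\mathcal O$ is semialgebraic over $\Q$; for curves, note that $|\Omega|^2$ is
also rational in the jets. The set $\Sigma$ is the union, over all $m$ and all
coordinate planes, of the projections of $\Theta^{-1}(0)$ to $\mathcal J$. By
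Theorem \ref{semi} it is semialgebraic over $\Q$.

To estimate the rank of $\Theta$ we use variations that depend on a function
$s$ and a normal vector field $\zeta$ on $M$. We write $O_j$ for any linear
differential expression in $(s,\zeta)$, with smooth coefficients, of order at
most $j$ in $s$ and at most $j-1$ in $\zeta$. A dot denotes the derivative
with respect to $t$ at $t=0$. Everything takes place near $0$.

\begin{lemma}\label{variation}
Suppose that $\tau(0)\ne0$. To each pair $(s,\zeta)$ one can assign graphs
$\phi_t$ and metrics $g_t=e^{2tf}g$, with $\phi_0=\phi$, such that
\begin{equation}\label{key}
\dot\tau_r=\Delta^{r-1}(\zeta-\beta\grad s)+O_{2r-2},\qquad
\beta=\begin{cases}2(m-1)/m,&r=2,\\ (m-1)/m,&r\ge3.\end{cases}
\end{equation}
If $s(0)=0$, then $\phi_t(0)=0$.
\end{lemma}

\begin{proof}
The vectors $(0,v)\in\R^m\times\R^q$ form a complement of the tangent space,
and $\tau$ is normal and non-zero. So we can fix a field $V=(0,v(x))$ with
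$\ip V\tau=1$. Put
\[
\phi_t=\phi+tsV .
\]
For a normal field $\eta$, to be chosen below, define $f$ in a tubular
neighborhood of $M$ by $f(\exp\nu)=\ip\eta\nu$, where $\nu$ runs over small
normal vectors. Along $M$ the function $f$ vanishes and its ambient gradient
is $\eta$. Its Hessian operator $F$ satisfies
\begin{equation}\label{hess}
FX=\nabla_X\eta,\qquad \ip{F\nu}{\nu'}=0
\end{equation}
for tangent $X$ and normal $\nu,\nu'$.

Write $\phi_i=\partial_i\phi$ and $\nabla_{\partial_i}=\partial_i+\omega_i$,
and let $\Gamma_{ij}^l$ be the Christoffel symbols of the induced metric.
Repeated indices are summed. Since $f=0$ on $M$, the expressions
$\dot\gamma$ and $\dot\Gamma$ involve only $s$, to orders one and two
respectively. The formula for a conformal change of the connection gives
\begin{equation}\label{omega}
\dot\omega_iW=\ip\eta W\phi_i-\ip{\phi_i}W\eta
+(\text{terms of order}\le1\text{ in }s).
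\end{equation}
We differentiate
$\tau=\gamma^{ij}(\partial_i\phi_j+\omega_i\phi_j-\Gamma^l_{ij}\phi_l)$ and
take the normal part. The term with $\dot\Gamma$ is tangent, so
\[
\dot\tau^\perp=-(\Delta s)V^\perp-m\eta+Bs,
\]
where $B$ is a first order operator that does not depend on $\eta$. We now
choose
\[
m\eta=-(\Delta s)V^\perp+Bs-\zeta,
\]
so that $\dot\tau^\perp=\zeta$. With this choice,
\begin{equation}\label{eta}
\eta=O_2,\qquad \dot\omega_i=O_2,\qquad m\ip\eta\tau=-\Delta s+O_1 .
\end{equation}
Differentiating the relation $\ip\tau{\phi_i}=0$ gives
$\ip{\dot\tau}{\phi_i}=-\partial_is+O_0$. Hence
\begin{equation}\label{taudot}
\dot\tau=\zeta-\grad s+O_0 .
\end{equation}

Next, we have
\[
\Delta=-\gamma^{ij}(\partial_i+\omega_i)(\partial_j+\omega_j)
+\gamma^{ij}\Gamma^l_{ij}(\partial_l+\omega_l).
\]
For a fixed field $W$ it follows that
$\dot\Delta W=-\gamma^{ij}\partial_i(\dot\omega_jW)+O_2$, which is $O_3$. For
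the normal field $W=\tau$, formulas \eqref{omega} and \eqref{eta} give
\[
\dot\Delta\tau=-\grad\ip\eta\tau+O_2=\tfrac1m\grad\Delta s+O_2 .
\]
In the expansion
\[
(\Delta^{r-1}\tau)^{\textstyle\cdot}=\Delta^{r-1}\dot\tau
+\sum_{j=0}^{r-2}\Delta^j\dot\Delta\,\Delta^{r-2-j}\tau ,
\]
the summands with $j\le r-3$ are $O_{2r-3}$. Since $\Delta$ has scalar
principal symbol, it commutes with $\grad$ up to terms of lower order. Using
\eqref{taudot}, we get
\begin{equation}\label{lap}
(\Delta^{r-1}\tau)^{\textstyle\cdot}
=\Delta^{r-1}\Big(\zeta-\frac{m-1}m\grad s\Big)+O_{2r-2}.
\end{equation}

It remains to vary $\mathcal R_r$. The curvature tensor of $g_t$ along
$\phi_t$ satisfies
\begin{equation}\label{Rdot}
\dot R(X,Y)Z=\ip{FX}ZY-\ip{FY}ZX+\ip XZFY-\ip YZFX+O_0 ,
\end{equation}
where the last term comes from the motion of the base point. By \eqref{hess}
and \eqref{eta}, $\dot R=O_3$. By induction from \eqref{taudot}, the variation
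of the $j$-th covariant derivative of $\tau$ is $O_{j+1}$. Only derivatives
with $j\le2r-4$ occur in \eqref{EL}, and $R$ is not differentiated there. So
for $r\ge3$ we have $\dot{\mathcal R}_r=O_{2r-3}$, and \eqref{key} follows
from \eqref{lap}.

Let $r=2$. By \eqref{hess}, $F\tau$ is tangent, and
\[
F\tau=\grad\ip\eta\tau+O_2,\qquad \sum_i\ip{Fe_i}{e_i}=-\ip\eta\tau=O_2 .
\]
Therefore \eqref{Rdot} and \eqref{eta} yield
\[
\dot{\mathcal R}_2=-\sum_i\dot R(\tau,e_i)e_i+O_1=(m-1)F\tau+O_2
=-\frac{m-1}m\grad\Delta s+O_2 .
\]
Adding this to \eqref{lap} gives \eqref{key}.
\end{proof}

\begin{lemma}\label{rank}
At every point of $\mathcal O$, the rank of $d\Theta$ is at least
\[
\rho=(q+1)\binom{m+k}m .
\]
If $m\ge2$ or $r=2$, this remains true when the metric is varied only within
its conformal class.
\end{lemma}

\begin{proof}
Represent the given jets by $g$ and $\phi$, and fix a normal frame. For a
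field $W$ along $\phi$, let $\Pi W\in\R^{q+1}$ consist of the $q$ components
of $W^\perp$ and the function $\ip W{\phi_1}$. The jet $j_0^k(\Pi W)$ is a
linear function of $j_0^kW$, with values in a space of dimension $\rho$. So
it suffices to show that $j^k_0(\Pi\dot\tau_r)$ can be prescribed
arbitrarily. We distinguish two cases.

\smallskip
{\bf Case A}: $m\ge2$. Then $\beta\ne0$ in Lemma \ref{variation}. Given
$0\le j\le k$, let the components of $\zeta$ be homogeneous polynomials in $x$
of degree $j+2r-2$, and let $s$ be a homogeneous polynomial of degree
$j+2r-1$. Every expression $O_{2r-2}$ is then of size $O(|x|^{j+1})$. With
$L=-\gamma^{ab}(0)\partial_a\partial_b$, formula \eqref{key} becomes
\[
\Pi\dot\tau_r=\big(L^{r-1}\zeta,\ -\beta\,\partial_1L^{r-1}s\big)
+O(|x|^{j+1}).
\]
A non-zero homogeneous operator of order $e$ with constant coefficients maps
the homogeneous polynomials of degree $j+e$ onto those of degree $j$. Indeed,
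its transpose is multiplication by its symbol, which is injective. So we can
prescribe the terms of degree $j$ in $\Pi\dot\tau_r$ without producing terms
of lower degree. Doing this for $j=0,1,\dots,k$ in turn gives any $k$-jet.

\smallskip
{\bf Case B}: $m=1$. We keep the curve fixed and use two kinds of variations
of $g$. Neither changes $g$ at points of the curve, so neither changes $T$.

First take $g_t=e^{2tf}g$, with $f(\exp\nu)=\ip\eta\nu$ and
$\eta=s\tau/|\tau|^2$. Then $\dot\nabla_TW=\ip\eta WT-\ip TW\eta$. By
induction, for $j\ge1$,
\[
\dot T_j=-\nabla_T^{j-1}\eta+(\text{terms of order}\le j-2\text{ in }s).
\]
The curvature term in \eqref{curve} is normal. Differentiating $|T|^2=1$
exactly $2r-1$ times, we find
\[
(-1)^{r-1}\ip{\tau_r}T=\ip{T_{2r-1}}T
=-\sum_{j=1}^{r-1}\binom{2r-1}j\ip{T_{2r-1-j}}{T_j}.
\]
The variation of the right-hand side is $(2r-1)s^{(2r-3)}$ plus terms of lower
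order in $s$, the derivatives being taken with respect to arc length. Thus the
$k$-jet of $\ip{\dot\tau_r}T$ can be prescribed.

Secondly take $g_t=g+t\psi^2S$. Here $S$ is a symmetric $2$-tensor, and $\psi$
vanishes on the curve and has a given normal field $\eta$ as its ambient
gradient there. The connection along the curve is unchanged, and hence so are
the $T_j$ and $\Omega$. Along the curve
$\nabla^2(\psi^2S)=2\,d\psi\otimes d\psi\otimes S$, so the variation of the
curvature satisfies
\[
\dot R(X,Y)T=-S\big(\iota_\eta(X\wedge Y),T\big)\eta,\qquad
\iota_\eta(X\wedge Y)=\ip\eta XY-\ip\eta YX .
\]
By \eqref{curve},
\begin{equation}\label{second}
\dot\tau_r=(-1)^rS(\iota_\eta\Omega,T)\,\eta .
\end{equation}
A non-zero bivector has rank at least two, so $\eta\mapsto\iota_\eta\Omega$
does not vanish identically on the hyperplane $T^\perp$. Hence there is a
normal frame $\eta_1,\dots,\eta_q$ near $0$ with all
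$\iota_{\eta_\alpha}\Omega\ne0$. For each $\alpha$ we can choose $S$ so that
$S(\iota_{\eta_\alpha}\Omega,T)$ is any given function. Sums of the variations
\eqref{second} therefore produce every normal field, and they have no
tangential part. Together with the first kind, they give every $k$-jet.

If $r=2$, then $\iota_\eta\Omega=\ip\eta\tau T$. In this case $S$ can be taken
to be a function times $g$, and all the variations used are conformal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
By Lemma \ref{rank}, near each point of $\mathcal O$ some $\rho$ components of
$\Theta$ have independent differentials. So $\Theta^{-1}(0)$ is locally
contained in a submanifold of codimension $\rho$. By Theorem \ref{semi}, its
projection to $\mathcal J$ has codimension at least $\rho-\dim\mathcal U$.

We have
\[
\binom{m+k}m=D\prod_{j=1}^m\Big(1-\frac{2r}{\ell+1+j}\Big)
\ge D\Big(1-\frac{2rm}{\ell+2}\Big).
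\]
Moreover, $D\ge\ell+2$ and $2rm(q+1)\le\frac12r(n+1)^2\le\ell$. From
\eqref{dimU} and \eqref{ell} we obtain
\begin{equation}\label{count}
\begin{aligned}
\rho-\dim\mathcal U&\ge D\Big(1-\frac{2rm(q+1)}{\ell+2}\Big)+q
\ge\ell+3-\tfrac12r(n+1)^2\\
&=\tfrac12r(n-1)+3+d\ \ge\ n+2+d .
\end{aligned}
\end{equation}
This proves the assertion for $\Sigma$.

For $r=2$, consider the map
$(Q,j_0^{\ell+1}u)\mapsto\Theta(j^\ell_0(e^{2Q}|dz|^2),j_0^{\ell+1}u)$. It has
rank at least $\rho$, by the second part of Lemma \ref{rank}. Its domain and
its zero set do not change if $e^{2Q}$ is replaced by $e^{2(Q-Q(0))}$, whose
$\ell$-jet is a polynomial over $\Q$ in the coefficients of $Q$. So the zero
set is semialgebraic over $\Q$, and the same count applies to $\Sigma^0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $n,r\ge2$ and $\ell=\frac12rn(n+3)$. There is a non-negative scalar
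invariant $\Psi_{n,r}$ of $n$-dimensional Riemannian metrics, polynomial in
$R,\nabla R,\dots,\nabla^{\ell-2}R$, with the following properties.
\begin{enumerate}
\item[(i)] On every $r$-harmonic submanifold of every Riemannian $n$-manifold,
\[
\Psi_{n,r}\,\overrightarrow H=0 .
\]
\item[(ii)] On every $n$-manifold $N$, the metrics with $\Psi_{n,r}>0$
everywhere form a set that is open in the Whitney $C^\ell$ topology and dense
in the Whitney $C^\infty$ topology.
\end{enumerate}
In particular, for an open dense set of metrics on $N$, every biharmonic
submanifold is minimal. For a residual set of metrics, every polyharmonic
submanifold of every order is minimal.
\end{theorem}

\begin{proof}
Take $d=0$, and let $Z$ be the Zariski closure of $\Sigma$ in $\mathcal J$. It
has codimension at least $n+2$. Changes of coordinates fixing $0$ act linearly
on $\mathcal J$ and preserve $\Sigma$, so they preserve $Z$. Thus the
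condition $j_p^\ell g\in Z$ makes sense at any point $p$ of any Riemannian
$n$-manifold.

Let $G$ be the sum of the squares of finitely many polynomials defining $Z$.
In the normal coordinates given by an orthonormal basis of $T_pN$, the
$\ell$-jet of $g$ is a universal polynomial in the components of
$R,\dots,\nabla^{\ell-2}R$ at $p$. Define $\Psi_{n,r}(p)$ as the average of
$G$ on this jet over all orthonormal bases. This is a non-negative
$O(n)$-invariant polynomial, and it vanishes exactly when $j^\ell_pg\in Z$.

At a regular point of an $r$-harmonic submanifold the jet of $g$ lies in
$\Sigma$, so $\Psi_{n,r}$ vanishes there. Regular points are dense in
$\{\overrightarrow H\ne0\}$, and (i) follows by continuity.

The set in (ii) is defined by an open condition on $\ell$-jets, so it is open.
Let $K$ be a compact subset of a coordinate domain $U$. By Baire's theorem it
suffices to show that the open set of metrics with $\Psi_{n,r}>0$ on $K$ is
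dense.

Fix a metric $g$, and identify $\mathcal J$ with the symmetric $2$-tensors
$\sigma$ whose coefficients are polynomials of degree at most $\ell$. Identify
jets at $p$ with jets at $0$ by translation. Then
\[
(p,\sigma)\longmapsto\big(p,\ j_p^\ell(g+\sigma)\big)
\]
is a diffeomorphism of $U\times\mathcal J$. The preimage of $U\times Z$ is a
finite union of submanifolds of dimension at most $n+\dim Z<\dim\mathcal J$.
Its projection to $\mathcal J$ therefore has measure zero. Choose
$\sigma\to0$ outside this projection, and fix $\chi\in C_c^\infty(U)$ equal to
$1$ near $K$. The metrics $g+\chi\sigma$ converge to $g$ and satisfy
$\Psi_{n,r}>0$ on $K$. This proves (ii). The last assertion follows by
intersecting over $r$.
\end{proof}

\begin{remark}
Negative sectional curvature and completeness are open conditions in the
Whitney topology. Hence the generalized Chen's conjecture holds for an open
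dense subset of the negatively curved metrics on $N$, and of the complete
negatively curved ones.
\end{remark}

\begin{remark}
The exceptional metrics have infinite codimension, in the following sense. Let
$\Lambda$ be a manifold of any dimension $d$. For an open dense set of smooth
families $(g_\lambda)_{\lambda\in\Lambda}$, no member of the family has a
proper $r$-harmonic submanifold. To see this, use Theorem \ref{codim} with
this $d$, and repeat the proof of (ii) with $(p,\lambda)$ in place of $p$.
\end{remark}

The counterexamples in \cite{OT} are conformally flat, and so is the sphere.
The next theorem shows that they are exceptional even in their own conformal
classes.

\begin{theorem}\label{conf}
Let $(N,g)$ be any Riemannian manifold. For a residual set of
$f\in C^\infty(N)$, all biharmonic submanifolds of $(N,e^{2f}g)$ are minimal,
and so are all polyharmonic submanifolds of dimension at least two. If $g$ is
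locally conformally flat, the assertion about biharmonic submanifolds holds
for an open dense set of $f$.
\end{theorem}

\begin{proof}
Take $d=0$. Fix $r$ and $m$ with $m\ge2$ or $r=2$. Fix also a compact subset
$K$ of a coordinate domain $U$, a coordinate $m$-plane, and an integer
$j\ge1$. Let $\mathcal C$ be the set of $f$ for which there are $p\in K$ and
$w\in\mathcal U$ with
\[
|w|\le j,\qquad |\tau(p)|\ge1/j,\qquad
\Theta\big(j_p^\ell(e^{2f}g),w\big)=0 .
\]
Here $\tau(p)$ is computed from $w$ in the metric $e^{2f}g$. By compactness,
$\mathcal C$ is closed. Countably many such sets cover all $f$ for which the
first assertion fails. So it is enough to show that $\mathcal C$ has empty
interior.

Given $f$, consider the smooth map
\[
(p,Q,w)\longmapsto\Theta\big(j^\ell_p(e^{2(f+Q)}g),w\big),
\]
defined on an open subset of $U\times\mathcal P\times\mathcal U$. Every
$\ell$-jet of a function at $p$ is the jet of some $Q\in\mathcal P$. By Lemma
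\ref{rank}, the map therefore has rank at least $\rho$ everywhere. By
\eqref{count}, its zero set lies in countably many submanifolds of dimension
\[
n+\dim\mathcal P+\dim\mathcal U-\rho<\dim\mathcal P .
\]
So the projection of the zero set to $\mathcal P$ has measure zero. With
$\chi$ as before, $f+\chi Q\notin\mathcal C$ for arbitrarily small $Q$.

Now let $g$ be locally conformally flat, and let $r=2$. Cover $N$ by a locally
finite family of compact sets $K$, each lying in a chart in which
$g=e^{2f_0}|dz|^2$. Require that, for each $K$ and each $p\in K$, the Taylor
polynomial of degree $\ell$ of $(f_0+f)(p+\cdot)$ lies outside the Zariski
closure of $\Sigma^0$. This excludes proper biharmonic submanifolds. It is an
open condition, by local finiteness. Since $\Sigma^0$ has codimension greater
than $n$, it is dense by the argument used for Theorem \ref{main}(ii).
\end{proof}

Because $\Sigma^0$ is defined over $\Q$, we also obtain specific metrics.

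\begin{theorem}\label{expl}
Let $\ell=n(n+3)$, and let $P=\sum_{|\alpha|\le\ell}c_\alpha z^\alpha$ be a
real polynomial on $\R^n$ whose coefficients are algebraically independent
over $\Q$. Then, for every real $t\ne0$, every biharmonic submanifold of
$(\R^n,e^{2tP}|dz|^2)$ is minimal.
\end{theorem}

\begin{proof}
Take $r=2$ and $d=0$. If the conclusion fails, then
$tP(p+\cdot)\in\Sigma^0$ for some $p$ and some $t\ne0$. So $P$ lies in the
image $\mathcal B$ of
\[
\R\times\R^n\times\Sigma^0\longrightarrow\mathcal P,\qquad
(b,p,Q)\longmapsto b\,Q(\cdot-p).
\]
By Theorems \ref{semi} and \ref{codim}, $\mathcal B$ is semialgebraic over
$\Q$ and has dimension at most $\dim\mathcal P-1$. On the other hand, no
non-zero polynomial with rational coefficients vanishes at the point $P$. So
the polynomials describing $\mathcal B$ have constant signs near $P$, and $P$
is an interior point of $\mathcal B$. This is a contradiction.
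\end{proof}

\begin{remark}
Let $p_\alpha$ be distinct primes and let $\varepsilon>0$ be rational. The
number $\ell$ is even, and by the Lindemann--Weierstrass theorem we may take
\[
P=(1+|z|^2)^{\ell/2}
+\varepsilon\sum_{|\alpha|\le\ell}e^{\sqrt{p_\alpha}}\,z^\alpha .
\]
For small $\varepsilon$, this polynomial is bounded below and has positive
definite Hessian everywhere. In any Cartesian coordinates, the metric
$e^{2f}|dz|^2$ has sectional curvature
$-e^{-2f}(f_{11}+f_{22}+\sum_{j\ge3}f_j^2)$ on the first coordinate plane. So
for $t>0$ the metrics of Theorem \ref{expl} are then complete, real analytic
and negatively curved.
\end{remark}

\begin{remark}\label{flat}
Chen's conjecture is the missing case $t=0$ of Theorem \ref{expl}, and our
method does not reach it. By Theorem \ref{ou}, the hypersurface $\{y=0\}$ is
proper biharmonic for the metric $dy^2+(1+\varepsilon y)|dx|^2$ whenever
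$\varepsilon\ne0$. Letting $\varepsilon\to0$ shows that every invariant with
property (i) of Theorem \ref{main} for $r=2$ vanishes for the flat metric.
\end{remark}

\section{Proper biharmonic hypersurfaces in Einstein manifolds}

By Theorem \ref{ou}, the biharmonic equations for a hypersurface have the same
form in an Einstein manifold as in a space form. Nevertheless, the
non-existence theorems of \cite{Fu,FHY1} do not extend to Einstein manifolds.

\begin{theorem}\label{einstein}
Let $n\ge4$, $c\le0$ and $\delta>0$. There is an Einstein manifold $N^n$ with
$\Ric=(n-1)c\,g$, and with all sectional curvatures in $(c-\delta,c+\delta)$,
which contains a biharmonic hypersurface of non-constant mean curvature.
\end{theorem}

\begin{proof}
Put $m=n-1$ and $k=m-1\ge2$. Choose constants $\theta_1,\dots,\theta_k$ with
$\sum\theta_i=0$ and $\sum\theta_i^2=1$. In coordinates $(x_0,x_1,\dots,x_k)$,
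consider
\[
\gamma=dx_0^2+\sum_{i=1}^kf_i^2\,dx_i^2,\qquad
A=\operatorname{diag}\Big(\lambda,\ -\frac{3\lambda}k+\mu\theta_1,\ \dots,\
-\frac{3\lambda}k+\mu\theta_k\Big),
\]
where $f_i'/f_i=a+\varepsilon\theta_i$ and $f_i(0)=1$. Here $a,\lambda,\mu$
are functions of $x_0$, and $\varepsilon$ is a constant. We have
\[
mH=\trace A=-2\lambda,\qquad \trace A^2=\Big(1+\frac9k\Big)\lambda^2+\mu^2,
\]
and a direct computation gives
\begin{align*}
\operatorname{scal}_\gamma&=-2ka'-k(k+1)a^2-\varepsilon^2,\\
\operatorname{div}A&=\big(\lambda'+(k+3)a\lambda-\varepsilon\mu\big)\,dx_0 .
\end{align*}
Since $\grad H$ is a multiple of $\partial_0$ and $\lambda=-\frac m2H$, we have
$2A\grad H+mH\grad H=0$. The second equation of \eqref{constraints} holds if
we put
\[
\lambda=\varepsilon^2w,\qquad \mu=\varepsilon\big(3w'+(k+3)aw\big)
\]
for a function $w$ of $x_0$. The first equation of \eqref{constraints} and the
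equation $\Delta H+H\trace A^2=mcH$ then follow from the system
\begin{equation}\label{ode}
\begin{cases}
2ka'=-k(k+1)(a^2+c)-\varepsilon^2-4\lambda^2+\trace A^2,\\
w''=-kaw'+(\trace A^2-mc)\,w .
\end{cases}
\end{equation}
Its right-hand sides are polynomials in $a,w,w'$ and $\varepsilon$. We solve
\eqref{ode} with $a(0)=\sqrt{-c}$ and $w(0)=w'(0)=1$. The solution is real
analytic in $(x_0,\varepsilon)$ near $(0,0)$.

By Theorem \ref{koiso}, the pair $(\gamma,A)$ is induced on a hypersurface $M$
of an Einstein manifold with $\Ric=mc\,g$. By Theorem \ref{ou}, $M$ is
biharmonic. For $\varepsilon\ne0$ its mean curvature is not constant.

For $\varepsilon=0$ we have $a\equiv\sqrt{-c}$, so $\gamma$ has constant
curvature $c$ and $A=0$. The ambient curvature tensor along $M$ is determined
by $(\gamma,A)$. Its tangential components are given by the Gauss equation,
those with one normal entry by the Codazzi equation, and those with two normal
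entries by the Einstein condition. As $\varepsilon\to0$, its value at the
origin therefore tends to the tensor of constant curvature $c$. Fix a small
$\varepsilon\ne0$, and let $N$ be a sufficiently small neighborhood of the
origin.
\end{proof}

\begin{remark}
For $c<0$ and $\delta<|c|$, Theorem \ref{einstein} gives Einstein
counterexamples to the generalized Chen's conjecture. They are local, and no
completeness is claimed. The bound $n\ge4$ is optimal, because a
three-dimensional Einstein manifold has constant curvature, and \cite{FHY1}
then applies.
\end{remark}

\end{document}
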